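\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\AKh}{AKh}
\DeclareMathOperator{\AHI}{AHI}
\DeclareMathOperator{\wrap}{wrap}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\inte}{int}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}

\title{Instantons and Khovanov homology of split tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khovanov \cite{Kh02} assigned to every tangle with $2n$ endpoints a complex of modules over the arc algebra $H^n$. We prove that, for every $n$ and over every field, this complex determines the curves on the boundary sphere along which the tangle splits. It follows that the complex detects trivial tangles, and that every non-trivial mutation along a sphere with six or more punctures changes the Khovanov homology of some link.
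\end{abstract}

\maketitle

\section{Introduction}

Khovanov \cite{Kh00} categorified the Jones polynomial, and in \cite{Kh02} he extended the construction from links to tangles. Much is known about what the link invariant detects. Kronheimer and Mrowka \cite{KM} treated the unknot, and Hedden--Ni \cite{HN} and Batson--Seed \cite{BS} treated the unlinks. Lipshitz and Sarkar \cite{LS} showed that with $\bZ/2$--coefficients it detects whether a link is split; see also Wang \cite{Wa}.

The analogous question for a tangle asks which curves on the boundary sphere bound disks in its complement. For tangles with four endpoints, Kotelskiy, Lidman, Moore, Watson and Zibrowius \cite[Theorem 3.1]{KLMWZ} proved that the Khovanov invariant detects such disks. They work with immersed curves on the four-punctured sphere, a model that is special to four endpoints. To our knowledge the question has remained open for six or more endpoints. This paper answers it for any number of endpoints and any coefficient field.

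We use Bar-Natan's description \cite{BN05} of the invariant. Fix a field $\bF$ and an integer $n\ge1$. Let $D$ be a disk, let $B=[-1,1]\times D\subset S^3$, and let $P\subset\{0\}\times\partial D$ be a set of $2n$ points. A \emph{tangle} is a properly embedded compact 1-manifold $T\subset B$ with $\partial T=P$, considered up to isotopy relative to $\partial B$. Closed components are allowed. A \emph{matching} is a tangle diagram without crossings or closed components.

Let $\cB$ be the graded additive $\bF$--linear category generated by the crossingless diagrams in $D$. Its morphisms are dotted cobordisms, subject to the following relations: a sphere equals $0$, a sphere with one dot equals $1$, two dots on one component give $0$, and necks may be cut \cite[Section 11.2]{BN05}. This category is equivalent to the category of finitely generated graded projective modules over the arc algebra $H^n$, and the matchings correspond to the indecomposable ones. Let $\cK$ be the homotopy category of bounded complexes over $\cB$.

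The cube of resolutions of a diagram of $T$ with $N$ crossings defines an object $C(T)$ of $\cK$. We place the vertex $v\in\{0,1\}^N$ in homological degree $\sum v_i-N/2$, so half-integral degrees are permitted. Write $X\sim Y$ if $X$ and $Y$ become homotopy equivalent after an overall shift of the homological and quantum gradings. By \cite{Kh02,BN05}, the class of $C(T)$ under $\sim$ is an invariant of $T$.

\begin{Definition}
Let $c\subset\partial B-P$ be a simple closed curve.
\begin{enumerate}
\item Let $a_c(T)$ be the number of arcs of $T$ whose endpoints are separated by $c$.
\item Let $w_c(T)$ be the least number of points in which $T$ meets a properly embedded disk that is transverse to $T$ and has boundary $c$. We say that $T$ \emph{splits along $c$} if $w_c(T)\le1$.
\item Let $\cK(c,j)$ be the smallest full subcategory of $\cK$ that contains $C(T')$ whenever $w_c(T')\le j$, and is closed under homotopy equivalences, shifts, cones and direct summands. Let $d_c(T)$ be the least $j$ such that $C(T)\in\cK(c,j)$.
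\end{enumerate}
\end{Definition}

If $c$ has an even number of points of $P$ on each side, then $w_c(T)$ is even, so splitting means that $c$ bounds a disk in $B-T$. The number $d_c(T)$ depends only on $c$ and $C(T)$. Lemmas \ref{lem_action} and \ref{lem_minimal} show how to compute it by Gaussian elimination.

\begin{Theorem}\label{thm_degree}
For every tangle $T$ and every curve $c$, we have
$$a_c(T)\le d_c(T)\le w_c(T).$$
If $d_c(T)=a_c(T)$, then $w_c(T)=a_c(T)$.
\end{Theorem}

The mapping class group $\Mod(\partial B,P)$ acts on the set of tangles. Let $\tau_c$ be the Dehn twist about $c$. By a \emph{closure} we mean a tangle $T'$ with boundary $P$ in the ball $S^3-\inte B$. The \emph{span} of a link $L$ is the difference between the largest and the smallest homological degree in which $\Kh(L;\bF)$ is non-zero.

\begin{Theorem}\label{thm_split}
The following conditions are equivalent.
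\begin{enumerate}
\item $T$ splits along $c$.
\item $d_c(T)\le1$.
\item $C(\tau_c^mT)\sim C(T)$ for some $m\neq0$.
\item For every closure $T'$, the span of $\tau_c^kT\cup T'$ is bounded as $k$ ranges over $\bZ$.
\end{enumerate}
In particular, if $C(T_1)\sim C(T_2)$, then $T_1$ and $T_2$ split along the same curves.
\end{Theorem}

A tangle is \emph{trivial} if it is the image of a matching under a mapping class. Theorem \ref{thm_split} has the following two consequences.

\begin{Theorem}\label{thm_trivial}
If $T_0$ is a trivial tangle and $C(T)\sim C(T_0)$, then $T$ is isotopic to $T_0$.
\end{Theorem}

\begin{Theorem}\label{thm_mutation}
Suppose $n\ge3$, and let $\varphi\in\Mod(\partial B,P)$ be non-trivial. Then there are a tangle $T$ and a closure $T'$ such that $T\cup T'$ and $\varphi T\cup T'$ have different spans. In particular, a braid that acts on $\cK$ by a grading shift is trivial in $\Mod(\partial B,P)$.
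\end{Theorem}

The hypothesis $n\ge3$ is needed, because Conway mutation preserves $\Kh(L;\bZ/2)$ \cite{Bl,We}. The last assertion of Theorem \ref{thm_mutation} is a faithfulness statement for the categorified Jones representation of the $2n$--punctured sphere. Khovanov and Seidel \cite{KS} proved faithfulness for the categorified Burau representation. Related Floer-theoretic results are due to Clarkson \cite{Cl} for mutations, to Alishahi--Lipshitz \cite{AL} for compressing disks, and to Daemi--Scaduto \cite{DS} for symplectic mapping class groups. When $\bF=\bZ/2$, one can also approach Theorem \ref{thm_trivial} and the faithfulness statement through the unlink detection of \cite{HN,BS}.

Our method does not determine $w_c(T)$ in general.

\begin{Question}\label{question}
Is $d_c(T)=w_c(T)$ for all $T$ and $c$?
\end{Question}

Remark \ref{rmk_wrapping} shows that this is equivalent to Grigsby's categorified wrapping number conjecture \cite{Mar}, which we do not settle. The version of that conjecture for the Kauffman bracket was disproved by Ren \cite{Ren}.

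The main idea comes from Xie and Zhang \cite{XZ-torus}, who used it to decide when a link in a thickened torus can be moved off a vertical annulus. Under the Kronheimer--Mrowka spectral sequence, a grading that counts intersections with a curve becomes an eigenvalue decomposition of instanton homology. A non-vanishing theorem then turns a bound on the grading into a surface of small Thurston norm. We use the annular form of this argument, which was established in \cite{Xie,XZ-tangle}.

A ball has no homology to supply such a grading, and the two sides of $c$ may contain different numbers of endpoints, so the argument does not apply to $T$ itself. We therefore double $T$ along the complement of $c$ to obtain a link in a solid torus. Section \ref{sec_disks} shows that doubling creates no smaller disks. Section \ref{sec_complex} describes the categories $\cK(c,j)$, and Section \ref{sec_twist} computes the effect of $\tau_c$ on homological degrees. Section \ref{sec_spectral} brings in instanton homology and proves the four theorems.

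\section{Disks and tangles}\label{sec_disks}

This section contains the topological part of the argument. Surfaces are assumed to be in general position with respect to the 1-manifold under discussion, and corners created by cutting and pasting are smoothed.

Identify $D$ with the square $[0,1]\times[0,1]$ so that $p$ points of $P$ lie on the left side and $2n-p$ points lie on the right side. Let $\ell=\{1/2\}\times[0,1]$. We call
$$c=\partial\big([-1,1]\times\ell\big)$$
a \emph{standard curve}. Every simple closed curve in $\partial B-P$ is taken to a standard curve by some mapping class.

Let
$$\widetilde V=[-1,1]\times\bR\times[0,1],\qquad V=[-1,1]\times(\bR/2\bZ)\times[0,1].$$
For $m\in\bZ$, let $E_m\subset\widetilde V$ be the disk on which the middle coordinate equals $m$, and let $r_m$ be the reflection in $E_m$. The images of $T$ under the group generated by these reflections form a 1-manifold $\widetilde L\subset\widetilde V$. Its image in the solid torus $V$ is a link $L_T$, which consists of $T$ and one mirror copy $\overline T$.

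Recall that the \emph{wrapping number} $\wrap(L)$ of a link $L\subset V$ is its least number of intersection points with a meridian disk.

\begin{Theorem}\label{thm_double}
If $c$ is standard, then $\wrap(L_T)=w_c(T)$.
\end{Theorem}

\subsection{Minimal disks}
For a surface $F\subset\widetilde V$, let $|F|$ be the number of points of $F\cap\widetilde L$. A properly embedded disk $\Delta\subset\widetilde V$ is \emph{minimal} if $|\Delta|$ is least among all properly embedded disks with the same boundary. The next lemma is a combinatorial form of the exchange argument for least area disks \cite{MY}.

\begin{Lemma}\label{lem_subdisk}
Let $\Delta$ be minimal, and let $G\subset\inte\Delta$ be a disk. If $F\subset\inte\widetilde V$ is an embedded disk with $\partial F=\partial G$, then $|F|\ge|G|$.
\end{Lemma}

\begin{proof}
Perturb $F$ to be transverse to $\Delta$, and use induction on the number of circles in $\Delta\cap\inte F$. If there are none, then $(\Delta-G)\cup F$ is an embedded disk, and the inequality follows from the minimality of $\Delta$.

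Otherwise, choose one of these circles that is innermost among them on $\Delta$. It bounds disks $G'\subset\Delta$ and $F'\subset F$. The induction hypothesis gives $|F'|\ge|G'|$. If $G\subset G'$, then
$$|F|\ge|F'|\ge|G'|\ge|G|.$$
If $G\not\subset G'$, then $G'$ does not contain $\partial G$, so $\inte G'$ is disjoint from $F$. Hence $F''=(F-F')\cup G'$ is an embedded disk with boundary $\partial G$, and $|F''|\le|F|$. After $G'$ is pushed off $\Delta$, the disk $F''$ meets $\Delta$ in fewer circles than $F$ does. The induction hypothesis now gives $|F''|\ge|G|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_double}}
A disk in $B$ with boundary $c$ is a meridian disk of $V$, so $\wrap(L_T)\le w_c(T)$.

Conversely, a meridian disk of $V$ can be isotoped near $\partial V$ so that its boundary is $c$, and it then lifts to $\widetilde V$. Thus every minimal disk $\Delta\subset\widetilde V$ with $\partial\Delta=c$ satisfies $|\Delta|\le\wrap(L_T)$. Let $E=\bigcup_mE_m$. Call such a minimal disk \emph{optimal} if it is transverse to $E$ and meets $E$ in the least possible number of circles. It is enough to show that this number is zero, since an optimal disk is then contained in $B$.

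Suppose that an optimal disk $\Delta$ meets $E$. Choose a circle $\gamma\subset\Delta\cap E_m$ bounding a disk $G\subset\Delta$ whose interior misses $E$. After tilting $\Delta$ near $\gamma$, we may assume that it is nowhere perpendicular to $E_m$ along $\gamma$. Let $G^*=r_m(G)$. This disk has boundary $\gamma$, is transverse to $\Delta$ along $\gamma$, and is contained in the minimal disk $r_m(\Delta)$.

Among the optimal disks that contain $G$ and are transverse to $G^*$, choose $\Delta'$ with the fewest circles in $\Delta'\cap\inte G^*$. There are two cases.

Suppose $\Delta'\cap\inte G^*=\emptyset$. Then $(\Delta'-G)\cup G^*$ is an embedded disk, and it is minimal because $|G^*|=|G|$. Near $\gamma$ it lies on one side of $E_m$. Pushing it off $E_m$ there removes a circle of intersection with $E$, which contradicts optimality.

Suppose $\Delta'\cap\inte G^*\neq\emptyset$. A circle of this intersection that is innermost on $G^*$ bounds disks $H^*\subset\inte G^*$ and $H\subset\Delta'$. Lemma \ref{lem_subdisk}, applied to $r_m(\Delta)$, gives $|H|\ge|H^*|$. Therefore the embedded disk
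$$\Delta''=(\Delta'-H)\cup H^*$$
is minimal. Since $H^*$ misses $E$, the optimality of $\Delta'$ forces $H$ to miss $E$. Hence $H$ lies on the same side of $E_m$ as $G^*$, and so it is disjoint from $G$. Thus $\Delta''$ is optimal and contains $G$. Pushing $H^*$ off $G^*$ lowers the number of circles in $\Delta''\cap\inte G^*$ below that for $\Delta'$. This contradicts the choice of $\Delta'$. \qed

\subsection{Mapping classes and splitting curves}
The next two lemmas are used only for Theorem \ref{thm_mutation}. Write $\pi=\pi_1(\partial B-P)$, which is a free group.

\begin{Lemma}\label{lem_kernel}
Suppose $n\ge3$, and suppose $c$ has exactly two points of $P$ on one side. Then there is a tangle $T$ that splits along $c$, such that the kernel of $\pi\to\pi_1(B-T)$ is the normal closure of $c$.
\end{Lemma}

\begin{proof}
Cut $B$ along a disk bounded by $c$ into balls $B_1$ and $B_2$, where $B_1$ contains the two points. Let $T_1\subset B_1$ be an unknotted arc. Let $T_2\subset B_2$ consist of $n-1$ parallel copies of an arc tied in a non-trivial knot $K$. Put $T=T_1\cup T_2$. The quotient of $\pi$ by the normal closure of $c$ is the free product of the groups $\pi_1(\partial B_i-T_i)$, and $\pi_1(B-T)$ is the free product of the groups $\pi_1(B_i-T_i)$. It is therefore enough to show that
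$$\pi_1(\partial B_i-T_i)\to\pi_1(B_i-T_i)$$
is injective for $i=1,2$. For $i=1$ it is an isomorphism.

Let $F$ be the fundamental group of a disk with $n-1$ punctures, and let $\mu\in F$ be its boundary. Let $G_K$ be the knot group of $K$, with $\mu$ identified with the meridian. For $i=2$, the map has the form
$$F*_{\langle\mu\rangle}F\longrightarrow F*_{\langle\mu\rangle}G_K.$$
It is the inclusion on the first factor, and it is the inclusion conjugated by a longitude $\lambda$ on the second. Since $K$ is non-trivial, $\lambda\notin\langle\mu\rangle$. Hence reduced words are sent to reduced words, and the map is injective.
\end{proof}

\begin{Lemma}\label{lem_move}
Suppose $n\ge3$, and let $\varphi\in\Mod(\partial B,P)$ be non-trivial. Then there are a curve $c$ and a tangle $T$ such that exactly one of $T$ and $\varphi T$ splits along $c$.
\end{Lemma}

\begin{proof}
As $2n\ge6$, the isotopy classes of curves with exactly two points on one side correspond bijectively to the isotopy classes of arcs joining two distinct points of $P$. A mapping class that preserves each arc of a chain through all the points of $P$ is trivial, by the Alexander method \cite[Section 2.3]{FM}. Hence there is such a curve $c$ that is not isotopic to $\varphi^{-1}(c)$.

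By a theorem of Magnus \cite{Mag}, two elements of a free group with the same normal closure are conjugate up to inversion. So we may label the curves $c$ and $\varphi^{-1}(c)$ as $c_0$ and $c_1$, in some order, so that $c_1$ is not in the normal closure of $c_0$. Apply Lemma \ref{lem_kernel} to $c_0$. The resulting tangle $T$ splits along $c_0$. It does not split along $c_1$, because $w_{c_1}(T)$ is even and $c_1$ is non-trivial in $\pi_1(B-T)$. Finally, $T$ splits along $\varphi^{-1}(c)$ if and only if $\varphi T$ splits along $c$.
\end{proof}

\section{Khovanov complexes and curves on the sphere}\label{sec_complex}

We first reduce to standard curves.

\begin{Lemma}\label{lem_action}
For every $\varphi\in\Mod(\partial B,P)$ there is an exact autoequivalence $\Phi$ of $\cK$, commuting with shifts, such that $\Phi C(T)\sim C(\varphi T)$ for all $T$. It takes $\cK(c,j)$ onto $\cK(\varphi c,j)$. In particular, $d_{\varphi c}(\varphi T)=d_c(T)$.
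\end{Lemma}

\begin{proof}
The mapping class group is generated by the half twists that exchange adjacent points of $P$. Such a half twist acts on a diagram by attaching one crossing. Gluing on the complex of that crossing is an exact functor, and the opposite crossing gives its inverse by invariance under the second Reidemeister move \cite{Kh02,BN05}. Let $\Phi$ be a composition of these functors. Since $w_{\varphi c}(\varphi T)=w_c(T)$, it matches the generators of $\cK(c,j)$ with those of $\cK(\varphi c,j)$.
\end{proof}

A crossingless diagram is isomorphic in $\cB$ to a direct sum of shifted copies of the matching obtained by deleting its circles. Every homogeneous morphism between matchings has positive degree, apart from the multiples of identity morphisms \cite{Kh02}. Hence each matching $b$ defines an additive functor $\theta_b$ from $\cB$ to vector spaces. It sends the shifts of $b$ to $\bF$, and it sends all other matchings and all cobordisms of positive degree between matchings to zero.

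By Gaussian elimination \cite{BN07}, every $X\in\cK$ is homotopy equivalent to a complex of matchings whose differential has no invertible entries. We call this a \emph{minimal model} of $X$. Each $\theta_b$ annihilates the differential of a minimal model. Consequently $\dim H^i(\theta_bX)$ is the number of copies of $b$ in its term of degree $i$.

Now fix a standard curve $c$. Let $t(b)$ be the number of arcs of $b$ that join the left side of $D$ to the right side.

\begin{Lemma}\label{lem_minimal}
An object $X$ belongs to $\cK(c,j)$ if and only if $H(\theta_bX)=0$ for every $b$ with $t(b)>j$. Thus $d_c(T)$ is the largest value of $t(b)$ among the matchings in a minimal model of $C(T)$.
\end{Lemma}

\begin{proof}
Suppose $w_c(T')\le j$. Any two properly embedded disks in $B$ with boundary $c$ are isotopic relative to $\partial B$, so $T'$ has a diagram that meets $\ell$ in at most $j$ points. All of its resolutions have the same property. Hence $\theta_b$ annihilates its complex when $t(b)>j$. The vanishing of $H(\theta_bX)$ is preserved by homotopy equivalences, shifts, cones and direct summands, so it holds throughout $\cK(c,j)$.

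Conversely, the vanishing condition says that a minimal model of $X$ is an iterated cone of shifted matchings $b$ with $t(b)\le j$. Each of them satisfies $w_c(b)=t(b)\le j$.
\end{proof}

\section{Dehn twists and homological degrees}\label{sec_twist}

In this section $c$ is standard, with $p$ points of $P$ on its left. Then $\tau_c^k$ acts by attaching $k$ full twists to the $p$ left endpoints. Let $\Phi_k$ be the corresponding functor. Our sign convention is that the crossings are positive when $k>0$ and the strands are oriented in parallel.

If two diagrams represent the same oriented tangle or link, then their complexes agree up to homotopy and a quantum shift once the homological degree of each is raised by half of its writhe. After this correction, the oriented resolution lies in degree $0$. If the $p$ strands are oriented with signs $\epsilon_1,\dots,\epsilon_p$, and $s=\sum\epsilon_i$, then the $k$ full twists have writhe
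\begin{equation}\label{eqn_writhe}
2k\sum_{i<i'}\epsilon_i\epsilon_{i'}=k(s^2-p).
\end{equation}

For $X\in\cK(c,j)$, let $h_j(X)$ be the largest $i$ such that $H^i(\theta_bX)\neq0$ for some $b$ with $t(b)=j$. Set $h_j(X)=-\infty$ if there is no such $i$. The following lemma is a version of the fact that a full twist acts by a shift in each through-degree; compare Rozansky \cite{Roz} and Cooper--Hogancamp \cite{CH}.

\begin{Lemma}\label{lem_shift}
For $X\in\cK(c,j)$ and $k\in\bZ$, we have
$$h_j(\Phi_kX)=h_j(X)-\frac{k(j^2-p)}2.$$
\end{Lemma}

\begin{proof}
Let $b$ be a matching, placed in degree $0$. If $t(b)<j$, then $\Phi_kb\in\cK(c,t(b))$, so $h_j(\Phi_kb)=-\infty$.

Suppose $t(b)=j$. Orient the $j$ through arcs from left to right, and orient the other arcs arbitrarily. By \eqref{eqn_writhe}, the diagram of $\tau_c^kb$ has writhe $k(j^2-p)$. This tangle is isotopic to the one obtained from $b$ by inserting $k$ full twists in the through arcs only. In the latter diagram, the oriented resolution is $b$, and every other resolution has fewer than $j$ through arcs. Therefore $h_j(\Phi_kb)=-k(j^2-p)/2$.

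Now replace $X$ by a minimal model. Filtering by the homological degree of $X$ and applying the two cases above, we obtain
$$h_j(\Phi_kX)\le h_j(X)-\frac{k(j^2-p)}2.$$
By Lemma \ref{lem_action}, $\Phi_kX\in\cK(c,j)$. The same inequality for $\Phi_kX$ and $-k$ gives the reverse inequality.
\end{proof}

\begin{Proposition}\label{prop_span}
If $d_c(T)\ge2$, then there is a closure $T'$ with at most one crossing such that the span of $\tau_c^kT\cup T'$ is unbounded in $k$.
\end{Proposition}

\begin{proof}
Put $X=C(T)$ and $j=d_c(T)$. By Lemma \ref{lem_minimal}, $h_j(X)$ is finite. For a matching $b$, let $b^*$ be its reflection in $\partial B$, regarded as a closure. Set
$$W_k(b)=\Kh(\tau_c^kT\cup b^*;\bF),$$
graded using the evident diagram. These groups are non-zero, since the Jones polynomial of a link is non-zero. By \cite{Kh02}, $W_k(b)$ is the homology of the complex of morphisms, of all quantum degrees, from $b$ to $\Phi_kX$.

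Suppose the spans are bounded for all closures with at most one crossing. We claim that the degrees occurring in $\bigoplus_bW_k(b)$ lie in an interval whose length is independent of $k$.

To see this, let $b$ and $b'$ differ by a saddle. Then $b^*$ and $b'^*$ are the two resolutions of a closure $T'$ with one crossing. If the degrees in $W_k(b)$ are far from those in $W_k(b')$, then the saddle map between the two groups is zero. In that case $\Kh(\tau_c^kT\cup T';\bF)$ is their direct sum, with shifts by $\pm1/2$, and so it has large span. Thus the degrees in $W_k(b)$ and $W_k(b')$ stay within a bounded distance of each other. There are finitely many matchings, and any two are joined by a sequence of saddles, so the claim follows.

Let $j_0\in\{0,1\}$ have the parity of $p$, and choose $b_0$ with $t(b_0)=j_0$. The twists in $\tau_c^kT\cup b_0^*$ can be removed by an isotopy. For any orientation of this link, the sum of the signs on the $p$ twisted strands is $\pm j_0$. By \eqref{eqn_writhe}, $W_k(b_0)$ is obtained from $W_0(b_0)$ by lowering degrees by $k(j_0^2-p)/2$.

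On the other hand, take a minimal model of $\Phi_kX$, and let $b$ be a summand of its top non-zero term. The inclusion of $b$ into that term is a cycle in the complex of morphisms. It is not a boundary, because $\theta_b$ is non-zero on the inclusion and zero on the differential. Hence $W_k(b)$ is non-zero in a degree that is at least
$$h_j(\Phi_kX)=h_j(X)-\frac{k(j^2-p)}2.$$
Since $j\ge2>j_0$, the difference between this degree and the degrees in $W_k(b_0)$ tends to $+\infty$ as $k\to-\infty$. This contradicts the claim.
\end{proof}

\section{The spectral sequence}\label{sec_spectral}

A \emph{meridional surface} in $V$ is a connected, oriented, properly embedded surface whose boundary is one meridian. For a link $L\subset V$, define
$$x(L)=\min\big\{2g(S)+\#(S\cap L)\big\},$$
where $S$ ranges over the meridional surfaces transverse to $L$, and $g(S)$ is the genus.

\begin{Theorem}\label{thm_norm}
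If $c$ is standard, then $x(L_T)\le d_c(T)$.
\end{Theorem}

We first deduce the theorems of the introduction from this inequality. Its proof is given in Section \ref{subsec_instanton}.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm_degree}]
The inequality $d_c(T)\le w_c(T)$ holds by definition. By Lemma \ref{lem_action}, we may assume that $c$ is standard.

Each arc counted by $a_c(T)$ forms, together with its mirror copy, a component of $L_T$ that generates $H_1(V)$. Every meridional surface meets each of these components. If $S$ realizes $x(L_T)$, then Theorem \ref{thm_norm} gives
$$2g(S)+a_c(T)\le 2g(S)+\#(S\cap L_T)\le d_c(T).$$
Thus $a_c(T)\le d_c(T)$. If equality holds, then $S$ is a disk that meets $L_T$ in $a_c(T)$ points. By Theorem \ref{thm_double}, $w_c(T)=\wrap(L_T)=a_c(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_split}]
We may again assume that $c$ is standard.

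(1)$\Rightarrow$(3). Let $\Delta$ be a disk bounded by $c$ that meets $T$ at most once. The twist along $\Delta$ extends $\tau_c$ over $B$, and it can be chosen to preserve $T$. Hence $\tau_cT$ is isotopic to $T$.

(3)$\Rightarrow$(4). Applying $\Phi_k$ gives $C(\tau_c^{k+m}T)\sim C(\tau_c^kT)$ for all $k$. By the gluing property of the tangle invariant, the span of $\tau_c^kT\cup T'$ is periodic in $k$.

(4)$\Rightarrow$(2). This is Proposition \ref{prop_span}.

(2)$\Rightarrow$(1). Both $a_c(T)$ and $d_c(T)$ have the parity of $p$, the latter by Lemma \ref{lem_minimal}. Since $0\le a_c(T)\le d_c(T)\le1$, they are equal. Theorem \ref{thm_degree} then gives $w_c(T)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_trivial}]
The mapping class group acts transitively on trivial tangles. By Lemma \ref{lem_action}, we may assume that $T_0$ is a matching $b$ whose arcs join adjacent points. Cut off these arcs by disjoint chords of $D$, and let $c_1,\dots,c_n$ be the boundaries of the vertical disks over the chords.

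We have $d_{c_i}(T)=d_{c_i}(T_0)=0$. By Theorem \ref{thm_degree}, each $c_i$ bounds a disk in $B-T$. Surgery along innermost circles makes these disks disjoint, and an isotopy of $B$ relative to $\partial B$ makes them vertical. Thus $T$ has a diagram that is the disjoint union of $n$ two-ended tangles $T_1,\dots,T_n$ and a possibly empty link $L_0$.

Let $L_i$ be the link obtained by closing $T_i$, with a base point on the closing arc. Every resolution of $T$ consists of $b$ and some circles, and $\theta_b$ sets the dots on the arcs of $b$ to zero. Hence
$$H\big(\theta_bC(T)\big)\cong\Kh(L_0;\bF)\otimes\bigotimes_{i=1}^n\widetilde{\Kh}(L_i;\bF),$$
where $\widetilde{\Kh}$ is reduced Khovanov homology. The left side has dimension one, because $C(T)\sim b$.

The Jones polynomial of an $m$--component link takes the value $(-2)^{m-1}$ at $1$. So its reduced and unreduced Khovanov homologies have dimensions at least $2^{m-1}$ and $2^m$. It follows that $L_0$ is empty and each $L_i$ is a knot. By the universal coefficient theorem, $\widetilde{\Kh}(L_i;\mathbb{Q})$ has dimension one. Kronheimer and Mrowka \cite{KM} proved that only the unknot has this property. Therefore each $T_i$ is an unknotted arc, and $T$ is isotopic to $b$.
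\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_mutation}]
Take $c$ and $T$ from Lemma \ref{lem_move}. By Theorem \ref{thm_split}, there is a closure $T''$ such that exactly one of the families
$$\tau_c^kT\cup T'',\qquad\tau_c^k\varphi T\cup T''$$
has bounded span. Choose $k$ for which the two spans differ. Let $T'$ be the closure obtained by moving the twisting into $T''$. Then $T\cup T'$ and $\varphi T\cup T'$ have different spans. In particular $C(\varphi T)\not\sim C(T)$, so no braid representing $\varphi$ acts by a shift.
\end{proof}

\subsection{Annular instanton homology}\label{subsec_instanton}
The solid torus $V$ is the thickening of the annulus $A=(\bR/2\bZ)\times[0,1]$. The annular Khovanov homology \cite{APS} of $L\subset V$ is obtained by applying an additive functor to the complex of $L$ in the dotted cobordism category of $A$; see \cite{Rob,GLW}. This functor assigns to each circle a free module of rank two. The generators have \emph{annular degrees} $\pm1$ if the circle is essential, and annular degree $0$ otherwise. All cobordism maps preserve the annular degree. Write $\AKh(L,i;\bF)$ for the summand in annular degree $i$.

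Xie \cite{Xie} defined the annular instanton homology $\AHI(L)$, a complex vector space. It decomposes into the generalized eigenspaces $\AHI(L,i)$ of the operator associated with the meridian disk. We need two results about it.

\begin{Theorem}[{\cite[Theorem 5.16]{Xie}}]\label{thm_xie}
There is a spectral sequence from the annular Khovanov homology of the mirror of $L$ to $\AHI(L)$, which respects these gradings. In particular, for every $i$,
$$\dim_\bC\AKh(L,i;\bC)\ge\dim_\bC\AHI(L,i).$$
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 8.2]{XZ-tangle}}]\label{thm_xz}
For every link $L\subset V$, we have $\AHI(L,\pm x(L))\neq0$, and $\AHI(L,i)=0$ for $|i|>x(L)$.
\end{Theorem}

The connection with tangles is the following.

\begin{Lemma}\label{lem_vanishing}
If $c$ is standard and $i>d_c(T)$, then $\AKh(L_T,i;\bF)=0$.
\end{Lemma}

\begin{proof}
The annulus $A$ is the union of $D$ and its mirror copy. Fix a diagram of $\overline T$ in the mirror copy. Given $X\in\cK$, glue $X$ to the complex of this diagram, apply the annular functor, and take the summand of annular degree $i$. Denote the resulting complex of vector spaces by $G_i(X)$. The functor $G_i$ preserves homotopy equivalences, shifts, cones and direct sums. For every tangle $T_1$, we have
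$$H\big(G_iC(T_1)\big)=\AKh(T_1\cup\overline T,i;\bF).$$

Put $j=d_c(T)$. If $w_c(T_1)\le j$, then $T_1$ has a diagram that meets $\ell$ in at most $j$ points. Every essential circle in $A$ meets $\ell$. So each resolution of $T_1\cup\overline T$ has at most $j$ essential circles, and it has no generator of annular degree $i>j$. Thus $G_i$ is acyclic on the generators of $\cK(c,j)$, and hence on all of its objects. Since $C(T)\in\cK(c,j)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_norm}]
Let $i=x(L_T)$. The annular Khovanov complexes over $\bF$ and over $\bC$ come from the same complex of free abelian groups. The universal coefficient theorem and Theorems \ref{thm_xie} and \ref{thm_xz} therefore give
$$\dim_\bF\AKh(L_T,i;\bF)\ge\dim_\bC\AKh(L_T,i;\bC)\ge\dim_\bC\AHI(L_T,i)>0.$$
By Lemma \ref{lem_vanishing}, $i\le d_c(T)$.
\end{proof}

\begin{remark}\label{rmk_wrapping}
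The categorified wrapping number conjecture over $\bF$ states that $\AKh(L,\wrap(L);\bF)\neq0$ for every link $L\subset V$. By Theorem \ref{thm_double} and Lemma \ref{lem_vanishing}, it implies a positive answer to Question \ref{question}.

Conversely, the conjecture is clear if $\wrap(L)=0$, so suppose $\wrap(L)=m>0$. Cutting along a minimizing disk gives a tangle $T$ with $m$ endpoints on each side and with $w_c(T)=m$. The only matching $b$ with $t(b)=m$ is the identity braid, and the summand of the annular complex of $L$ in annular degree $m$ is $\theta_bC(T)$. By Lemma \ref{lem_minimal}, $d_c(T)=m$ if and only if $\AKh(L,m;\bF)\neq0$. Hence the two problems are equivalent, and it would be enough to prove the conjecture for the doubles $L_T$.
\end{remark}

\end{document}
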